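\documentclass[a4paper,abstracton]{scrartcl}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\LCP}{LCP}

\begin{document}

\title{Counting Unique-Sink Orientations:\\ The Sharp Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foniok, G\"artner, Klaus and Sprecher proved that P-matrix linear
complementarity problems induce $2^{\Theta(n^3)}$ unique-sink
orientations of the $n$-cube. We show that the number is
$2^{(1+o(1))n^3}$, and that the same holds for K-matrices and for linear
programs over combinatorial cubes. Symmetric positive definite matrices
give $2^{(1/2+o(1))n^3}$ orientations. We also determine, up to a factor
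$1+o(1)$, how many orientations a single matrix can induce.
\end{abstract}

\section{Introduction}

A linear complementarity problem with a P-matrix orients the edges of
the $n$-cube so that each subcube has exactly one sink. Foniok,
G\"artner, Klaus and Sprecher~\cite{FGKS} showed that $2^{\Theta(n^3)}$
orientations (P-USOs) arise in this way. Their proofs place the constant
in the exponent between $1/24$ and~$1$. In this paper, we prove that the
constant is~$1$, already for the subclass of K-USOs. More precisely, the
logarithms of both counts lie between
\[
n^3-n^2\log n-O(n^2\log^*n)\qquad\text{and}\qquad n^3+O(n^2).
\]
For symmetric matrices we obtain one half of each of these bounds. All
logarithms are binary, and $\log^*$ is the iterated logarithm.

\subsection*{Unique-sink orientations}

We take the subsets of $[n]=\{1,\dots,n\}$ as the vertices of the
$n$-cube. For $i\notin B$, the edge joining $B$ and $B\cup\{i\}$ is
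denoted by $(B,i)$. A \emph{subcube} of dimension~$d$ is obtained by
prescribing membership for $n-d$ of the coordinates. A
\emph{unique-sink orientation} (\emph{USO}) is an orientation of the
edges that has exactly one sink in each subcube~\cite{SW,SzW}.

\subsection*{Linear complementarity problems}

Given $M\in\R^{n\times n}$ and $q\in\R^n$, the problem $\LCP(M,q)$ asks
for $w,z\ge0$ with $w-Mz=q$ and $w^\top z=0$. We always assume that $M$
is a \emph{P-matrix}, meaning that all its principal minors are
positive. For $B\subseteq[n]$, form the invertible matrix $A_B$ by
taking the columns indexed by~$B$ from $-M$ and the others from the
identity matrix~$I$. The \emph{value} of the edge $(B,i)$ is
\[
y(B,i):=-(A_B^{-1}q)_i .
\]
If no value is zero, direct $(B,i)$ towards $B\cup\{i\}$ when its value
is positive, and towards $B$ otherwise. By a result of Stickney and
Watson~\cite{SW}, this gives a USO, said to be \emph{induced} by
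$\LCP(M,q)$.

Zero values can be removed by an arbitrarily small change of~$q$. To
prove a lower bound on the number of induced USOs, it is therefore
enough to produce many zero-free sign vectors on a fixed set of edges.

\section{Classes of matrices and of USOs}

A \emph{K-matrix} is a P-matrix with no positive entry off the diagonal.
The USOs induced with P-matrices, K-matrices and symmetric positive
definite matrices are called \emph{P-USOs}, \emph{K-USOs} and
\emph{PD-USOs}, respectively. An \emph{LP-USO} is the orientation that a
generic linear function gives to a polytope combinatorially equivalent
to the cube. These classes satisfy
\begin{equation}\label{eq:incl}
\text{K-USOs}\subseteq\text{LP-USOs}\subseteq\text{P-USOs},
\qquad \text{PD-USOs}\subseteq\text{P-USOs};
\end{equation}
see~\cite[Section~2]{FGKS}. General linear programming reduces to
finding the sink of a PD-USO~\cite{GS}. Gao, G\"artner and
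Lamperski~\cite{GGL} showed that the last inclusion is strict.

Our K-matrices will have the following form. Subscripts that are sets
select subvectors and submatrices.

\begin{lemma}\label{lem:W}
Let $W$ be a non-negative matrix of spectral radius less than~$1$, and
let $h\in\R^n$. Then $I-W$ is a K-matrix. For an edge $(B,i)$, there are
unique $z,\lambda\in\R^n$ with
\begin{align}
z_j&=h_j+(Wz)_j\ \text{ for $j\in B$},& z_j&=0\ \text{ for $j\notin B$},
\label{eq:z}\\
\lambda_j&=(\lambda^\top W)_j\ \text{ for $j\in B$},\quad \lambda_i=1,&
\lambda_j&=0\ \text{ for $j\notin B\cup\{i\}$}.\label{eq:lambda}
\end{align}
The value of this edge in $\LCP(I-W,-h)$ is $h_i+(Wz)_i$. Replacing $W$
by $W+\eps\Delta$ changes it by $\eps\lambda^\top\Delta z+O(\eps^2)$ as
$\eps\to0$.
\end{lemma}

\begin{proof}
Since $W\ge0$, each $W_{BB}$ has spectral radius less than~$1$. Thus
$\det(I-tW_{BB})$ has no zero for $t\in[0,1]$ and is positive at $t=1$.
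Solving $w-(I-W)z=-h$ with $w_B=0$ and $z$ supported on~$B$ gives
\[
y(B,i)=h_i+W_{iB}(I-W_{BB})^{-1}h_B .
\]
The derivative in direction $\Delta$ is
$\Delta_{iB}z_B+W_{iB}(I-W_{BB})^{-1}\Delta_{BB}z_B=\lambda^\top\Delta z$.
\end{proof}

\section{Counting USOs}

Matou\v sek~\cite{Mat} proved that the $n$-cube has $n^{\Theta(2^n)}$
USOs in total. Develin~\cite{Dev} bounded the number of LP-USOs by
$2^{O(n^3)}$. Foniok et al.~\cite{FGKS} extended this bound to P-USOs,
and they constructed $2^{(1/24+o(1))n^3}$ K-USOs from triangular
matrices. Klaus and Miyata~\cite{KM} enumerated the P-USOs for $n=4$. We
know of no later improvement of the asymptotic bounds of~\cite{FGKS}.

The table compares those bounds with the new ones. Each entry is the
leading term of the logarithm of the count, and the middle column
records what the proofs in~\cite{FGKS} give.

\begin{center}
\begin{tabular}{l|cc}
class&bounds from~\cite{FGKS}&this paper\\
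\hline
K-USOs, LP-USOs, P-USOs&between $n^3/24$ and $n^3$&$n^3$\\
PD-USOs&at most $n^3$&$n^3/2$\\
USOs from one matrix (maximum)&between $n^2/8$ and $n^2$&$n^2$
\end{tabular}
\end{center}

The first two rows follow from~\eqref{eq:incl} and
Theorems~\ref{thm:upper}, \ref{thm:K} and~\ref{thm:PD}, and the last row
from Theorem~\ref{thm:fixed}. We count labelled orientations. Passing to
isomorphism classes costs at most a factor $2^nn!$ and leaves the table
unchanged. In particular, almost no K-USO is isomorphic to a PD-USO.

\subsection{Upper bounds for P-USOs and PD-USOs}

The upper bounds come from the argument of~\cite[Section~3.1]{FGKS}.

\begin{theorem}\label{thm:upper}
The $n$-cube has at most $2^{n^3+O(n^2)}$ P-USOs and at most
$2^{n^3/2+O(n^2)}$ PD-USOs.
\end{theorem}

\begin{proof}
Warren's theorem~\cite{War} states that $N\ge k$ real polynomials of
degree at most~$d$ in $k$ variables have at most $(4edN/k)^k$ zero-free
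sign vectors. The sign of $\det A_B$ is $(-1)^{|B|}$. By Cramer's rule,
each of the $N=n2^{n-1}$ edges is thus oriented by the sign of a
polynomial of degree at most~$n$ in the entries of $M$ and~$q$. There
are $k=n^2+n$ variables in general, and $k=n(n+3)/2$ for symmetric~$M$.
In both cases the bound is at most $(4e2^n)^k$.
\end{proof}

\subsection{A lower bound for some hyperplane arrangements}

Zuev~\cite{Zue} proved that there are $2^{(1+o(1))n^2}$ threshold
functions of $n$ Boolean variables by counting the flats of a hyperplane
arrangement. We adapt his method to the arrangements that occur in our
construction. It rests on two known facts.

A \emph{flat} of a finite arrangement of affine hyperplanes is a
nonempty intersection of some of them, the whole space included. A
\emph{cell} is a component of the complement of their union. The first
fact goes back to Zaslavsky~\cite{Zas}.

\begin{lemma}\label{lem:flats}
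An open convex set $\Omega$ meets at least as many cells as flats.
\end{lemma}

\begin{proof}
Use induction on the number of hyperplanes. Adding a new hyperplane $H$
increases the number of cells meeting $\Omega$ by the number of cells of
the arrangement induced on~$H$ that meet $H\cap\Omega$. Every new flat
is a flat of this induced arrangement.
\end{proof}

The second fact strengthens a theorem of Odlyzko~\cite{Odl}.

\begin{theorem}[{Kahn, Koml\'os, Szemer\'edi~\cite[main theorem and Corollary~4]{KKS}}]
\label{thm:KKS}
There is a positive integer $C_0$ with the following property. Choose
$p\le r-C_0$ vectors independently and uniformly from $\{\pm1\}^r$. With
probability tending to~$1$ as $r\to\infty$, they are linearly
independent, and the only $\pm1$-vectors in their span are the chosen
vectors and their negatives.
\end{theorem}

For $c\in\R^J$ and $T\subseteq J$, let $c[T]$ agree with $c$ on~$T$ and
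be zero elsewhere. Unit vectors are denoted by~$e_i$.

\begin{lemma}\label{lem:arr}
Let $Z,J,E$ be sets of sizes $k,r,s$, where $1\le k\le2^{1+r/3}$, and put
$N=k+r+s$. Let $c\in\R^J$ have no zero entry, and let $\eta>0$ be
sufficiently small in terms of these data. Suppose that for all
$i\in Z$, $S\subseteq Z\setminus\{i\}$, $T\subseteq J$ and
$R\subseteq E$ we are given
\begin{enumerate}
\item[(i)] a vector $\lambda(i,S)\in\R^Z$ within distance $\eta$
of~$e_i$, with support $S\cup\{i\}$ and $i$th entry~$1$;
\item[(ii)] a vector $x(T)\in\R^J$ within distance $\eta$ of $c[T]$;
\item[(iii)] a number $\tau(i,S,T,R)$, which for fixed $i,S,T$ is an
injective function of~$R$.
\end{enumerate}
Then on $\Omega=\{(X,\theta):X\in\R_{>0}^{Z\times J},\ \theta\in\R^Z\}$
the affine functions
\begin{equation}\label{eq:psi}
\psi_{i,S,T,R}(X,\theta)=
\lambda(i,S)^\top\bigl(Xx(T)+\theta\bigr)+\tau(i,S,T,R)
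\end{equation}
attain at least $2^{kr(N-\log N)-CkN}$ zero-free sign vectors, where $C$
is an absolute constant.
\end{lemma}

\begin{proof}
None of the functions is constant, so there is at least one such sign
vector. By increasing~$C$ we may therefore assume that $r$ is large. By
Lemma~\ref{lem:flats}, it suffices to find many flats that
meet~$\Omega$. Write $\hat c(T)=(c[T],1)$ and $\hat x(T)=(x(T),1)$. The
linear part of~\eqref{eq:psi} is then $\lambda(i,S)\otimes\hat x(T)$.

Call a tuple of subsets of~$J$ \emph{good} if their vectors $\hat c(T)$
are linearly independent and their span contains no further
$\hat c(T')$. Call it \emph{positive} if, in addition, these vectors are
all orthogonal to some $(b,t)$ with $b\in\R_{>0}^J$. Both properties
pass to subtuples. Let $p=r-C_0$. An invertible linear map takes the
vectors $\hat c(T)$ to the $\pm1$-vectors with last entry~$1$. So by
Theorem~\ref{thm:KKS}, at least $2^{pr-1}$ of the $p$-tuples are good.

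The span of a good $p$-tuple contains no vector $(e_j,0)$. Otherwise the
tuple would be closed under toggling the element~$j$, and two pairs
$\{T,T\cup\{j\}\}$ in it would give a linear dependence. Hence the span
is orthogonal to some $(b,t)$ in which no $b_j$ is zero. Toggling, in
all members of the tuple, the elements $j$ with $b_j<0$ produces a
positive tuple. At least $2^{pr-r-1}$ of the $p$-tuples are therefore
positive.

We now choose pairwise disjoint positive families $\cT_i$, $i\in Z$,
each consisting of $p-1$ subsets of~$J$. We do so for one $i$ after
another. At each step at most $kr$ subsets have been used. The number of
$p$-tuples with two or more used entries is at most
\[
p^2(kr)^22^{(p-2)r}\le2^{pr-r-2},
\]
because $k\le2^{1+r/3}$ and $r$ is large. So at least $2^{pr-r-2}$
positive $p$-tuples have at most one used entry. Delete that entry, or
the last entry if none is used, and forget the order. This leaves at
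least $2^{pr-2r-2}/p!$ candidates for~$\cT_i$.

Next, for each $i\in Z$ and $T\in\cT_i$, pick any
$S\subseteq Z\setminus\{i\}$ and $R\subseteq E$, and \emph{select} the
function $\psi_{i,S,T,R}$. The logarithm of the number of possible
selections is at least
\[
k\bigl((p-2)r-2-r\log r+(p-1)(k-1+s)\bigr)\ge kr(N-\log N)-CkN.
\]
Let $\mathcal L$ be the list of linear parts of the selected functions.
We claim the following.
\begin{enumerate}
\item[(a)] $\mathcal L$ is linearly independent, and its common kernel
meets~$\Omega$.
\item[(b)] If $T\notin\cT_i$, then no $\lambda(i,S)\otimes\hat x(T)$
lies in the span of~$\mathcal L$.
\item[(c)] For each $T\subseteq J$, the list $\mathcal L$ stays
independent if we add all the vectors $e_j\otimes\hat x(T)$ with
$j\in Z$ and $T\notin\cT_j$.
\end{enumerate}
If each $\lambda(i,S)$ is replaced by $e_i$ and each $x(T)$ by $c[T]$,
the claims split into separate statements about the rows of
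$(X,\theta)$, which hold because the $\cT_i$ are positive. Linear
independence survives small perturbations, and the kernel of a matrix of
full row rank varies continuously. As there are finitely many
selections, (a)--(c) hold for all of them when $\eta$ is small.

By~(a), the common zero set of the selected functions is a flat. It
meets~$\Omega$, since we can add to any of its points a large multiple
of a kernel vector in~$\Omega$.

It remains to see that this flat determines the selection. Suppose that
$\psi_{i,S',T,R'}$ vanishes on it. The linear part of this function lies
in the span of~$\mathcal L$, so $T\in\cT_i$ by~(b). Let $\psi_{i,S,T,R}$
be the function selected for $i$ and~$T$. The vector
\[
\bigl(\lambda(i,S')-\lambda(i,S)\bigr)\otimes\hat x(T)
\]
lies in the span of~$\mathcal L$, and it is a combination of the
$e_j\otimes\hat x(T)$ with $j\ne i$. The families are disjoint, so (c)
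shows that it is zero. Thus $S'=S$ by~(i). The two functions now differ
by a constant and have a common zero, so $R'=R$ by~(iii). Hence only the
selected functions vanish on the flat.
\end{proof}

\subsection{A lower bound for K-USOs}

\begin{theorem}\label{thm:K}
The $n$-cube has at least $2^{n^3-n^2\log n-O(n^2\log^*n)}$ K-USOs.
\end{theorem}

The leading term comes from a simple construction, which we describe
first. Let $b=\lceil\log n\rceil$ and $m=n-b$, and call the last $b$
coordinates $f_1,\dots,f_b$. Give these coordinates zero rows in~$W$ and
entries~$1$ in~$h$. For distinct $i,j\in[m]$, put
\[
W_{i,f_t}=2^{t-1},\qquad W_{ij}=\eps X_{ij}>0,\qquad W_{ii}=0,\qquad
h_i=-i+\eps\theta_i .
\]
Let $B$ consist of a set $T\subseteq[m]\setminus\{i\}$ and those $f_t$
that spell the number $i$ in binary. Lemma~\ref{lem:W} gives
\[
y(B,i)=\eps\Bigl(\theta_i+\sum_{j\in T}(i-j)X_{ij}\Bigr)+O(\eps^2).
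\]
So in the subcube with address~$i$, the edges in direction~$i$ display a
threshold function determined by $\theta_i$ and the $i$th row of~$X$.
Lemma~\ref{lem:arr} with $k=1$ and $s=0$ gives $2^{n^2-O(n\log n)}$
choices for each of these $m$ functions, and hence
$2^{n^3-O(n^2\log n)}$ K-USOs.

To improve the error term, we address blocks of rows rather than single
rows. Most entries can then be read with a very short address. As
in~\cite{FGKS}, entries are chosen successively, and later choices
preserve the orientations fixed by earlier ones.

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Let $n$ be large. Put $L_0=1$ and $L_d=2^{L_{d-1}}$, and let
$\ell=\log^*n$ be the least index with $L_\ell\ge n$. Divide $[n]$ into
$2\ell+2$ special coordinates $a_0,g_0,\dots,a_\ell,g_\ell$, a set
$F=\{f_1,f_2,\dots\}$ of $\lceil3\log n\rceil$ address coordinates, and
the set $V$ of the remaining $m$ coordinates.

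Let $\Pi_0=\{V\}$. For $1\le d\le\ell$, obtain the partition $\Pi_d$ by
splitting each block of $\Pi_{d-1}$ into $L_d/L_{d-1}$ parts, as evenly
as possible, and discarding empty parts. It has at most $L_d$ blocks,
each of size at most $\lceil m/L_d\rceil$. In particular, $\Pi_\ell$
consists of singletons. Number the blocks of $\Pi_d$ by $0,1,2,\dots$,
and write $\nu_d(Z)$ for the number of a block~$Z$ and $\nu_d(j)$ for
the number of the block containing~$j$. Let
$b_d=\lceil\log|\Pi_d|\rceil$ and $F_d=\{f_1,\dots,f_{b_d}\}$. For
$Z\in\Pi_d$, let $\hat Z$ be the block of $\Pi_{d-1}$ containing~$Z$ if
$d\ge1$, and let $\hat Z=V\cup F$ if $d=0$. Set
\[
J(Z)=\hat Z\setminus Z,\qquad
E(Z)=(V\cup F)\setminus(F_d\cup Z\cup J(Z)).
\]
The level $d$ of a block will always be clear from the context.

\medskip\noindent\emph{The initial instance.}
For $0\le d\le\ell$, $f\in F$, $j\in V$ and $1\le t\le b_d$, put
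\begin{gather*}
h_{a_d}=1,\qquad h_{g_d}=-n,\\
W^*_{f,a_d}=1,\qquad W^*_{g_d,f_t}=2^{t-1},\qquad
W^*_{j,g_d}=1,\qquad W^*_{j,a_d}=n-\nu_d(j).
\end{gather*}
All other entries of $h$ and $W^*$ are zero. The matrix $W^*$ is
non-negative and nilpotent. We start with $W=W^*$ and keep $W$ in a
small open neighborhood $\mathcal U$ of~$W^*$, on which the spectral
radius is less than~$1$. Finitely many further smallness conditions
on~$\mathcal U$ appear below; they depend only on~$n$.

Put $\beta_j=(n+1)^j$ for $j\in[n]$. If the $c_j$ are nonzero integers
with $|c_j|\le n$, then the numbers $\beta_jc_j$ have distinct subset
sums, since each exceeds in absolute value all the earlier ones
together.

\medskip\noindent\emph{The stages.}
We perform stages $d=\ell,\ell-1,\dots,0$, in this order. In stage~$d$
we choose, for each $Z\in\Pi_d$, a matrix
$X^Z\in\R_{>0}^{Z\times J(Z)}$ and a vector $\theta^Z\in\R^Z$. We then
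replace $W$ by $W+\eps_d\Delta$ for a small $\eps_d>0$, where
\begin{equation}\label{eq:Delta}
\Delta_{Z,J(Z)}=X^Z,\qquad \Delta_{Z,a_d}=\theta^Z,\qquad
\Delta_{g_d,j}=\beta_j\quad(j\in V\cup F),
\end{equation}
and $\Delta$ is zero elsewhere. As $W^*_{j,a_d}\ge1$ for $j\in V$, the
matrix remains non-negative. Consequently, when stage~$d$ begins:
\begin{enumerate}
\item[($*$)] $W$ differs from $W^*$ only in rows $g_{d'}$ and columns
$a_{d'}$ with $d'>d$, and in the entries $W_{ij}$ with $i\ne j$ in a
common block of~$\Pi_d$. All entries of the last kind are positive.
\end{enumerate}

Fix $Z\in\Pi_d$ and write $J=J(Z)$ and $E=E(Z)$. If $J$ is empty, take
$\theta^Z=0$. Otherwise, let $\alpha\subseteq F_d$ satisfy
$\sum_{f_t\in\alpha}2^{t-1}=\nu_d(Z)$. The \emph{test edges} of~$Z$ are
the edges $(B,i)$ with $i\in Z$ and
\[
B=\{a_d,g_d\}\cup\alpha\cup S\cup T\cup R,\qquad
S\subseteq Z\setminus\{i\},\quad T\subseteq J,\quad R\subseteq E.
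\]
We compute $z$ and $\lambda$ for a test edge at the beginning of
stage~$d$. The special coordinates of other stages lie outside~$B$ and
play no role.

By~\eqref{eq:z} and~($*$), we have $z_{a_d}=1$, then $z_f=1$ for
$f\in B\cap F$, and then $z_{g_d}=\nu_d(Z)-n$. Put
$c_j=\nu_d(Z)-\nu_d(j)$ for $j\in V$, and $c_f=1$ for $f\in F$. For each
block $Y\in\Pi_d$, the remaining equations read
\begin{equation}\label{eq:block}
(I-W_{B\cap Y,B\cap Y})\,z_{B\cap Y}=c_{B\cap Y}.
\end{equation}
Since $c$ vanishes on~$Z$, we get $z_Z=0$ and $y(B,i)=0$. Outside~$Z$,
the $c_j$ are nonzero integers of absolute value at most~$n$. Each of
$J\cap V$ and $E\cap V$ is a union of blocks. So by~\eqref{eq:block},
the vector $x(T):=z_J$ depends only on~$T$, and $z_E$ depends only
on~$R$. For small~$\mathcal U$, these vectors are as close as we wish to
$c_J[T]$ and $c_E[R]$. In particular, $\sum_{j\in E}\beta_jz_j$ is an
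injective function of~$R$.

The equations~\eqref{eq:lambda} for $j\in B\cap V$ also split into
blocks. They show that $\lambda$ vanishes on $V\setminus Z$ and that
\[
\lambda_S^\top=W_{iS}(I-W_{SS})^{-1}\ge W_{iS}>0 .
\]
Thus $\lambda(i,S):=\lambda_Z$ depends only on $i$ and~$S$, has support
$S\cup\{i\}$, and is as close to~$e_i$ as we wish. Moreover,
$\lambda_{g_d}=\sum_{j\in Z}\lambda_j\ge1$.

By Lemma~\ref{lem:W} and~\eqref{eq:Delta}, the value of the test edge
after stage~$d$ is
\begin{equation}\label{eq:value}
\eps_d\Bigl(\lambda(i,S)^\top\bigl(X^Zx(T)+\theta^Z\bigr)
+\lambda_{g_d}\sum_{j\in V\cup F}\beta_jz_j\Bigr)+O(\eps_d^2).
\end{equation}
The coefficient of $\eps_d$ has the form~\eqref{eq:psi}, and we have
just verified conditions (i)--(iii) of Lemma~\ref{lem:arr}. Its size
condition holds as well. For $d=0$ we have $|Z|\le n\le2^{|J|/3}$. For
$d\ge1$, the set $J$ contains another of the nearly equal parts
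of~$\hat Z$, so $|Z|\le|J|+1\le2^{1+|J|/3}$.

Choose $(X^Z,\theta^Z)$ to realize any one of the sign vectors provided
by Lemma~\ref{lem:arr}. The choices for different blocks do not
interfere, because the coefficient in~\eqref{eq:value} involves only the
choice for~$Z$. Then take $\eps_d$ so small that the test edges of
stage~$d$ receive the chosen signs, the test edges of earlier stages
keep their signs, and $W$ stays in~$\mathcal U$.

Let $w_d=\sum_{Z\in\Pi_d}|Z||J(Z)|$. We applied Lemma~\ref{lem:arr} with
$N=n-2\ell-2-b_d$. Whatever was chosen earlier, the logarithm of the
number of sign vectors available in stage~$d$ is therefore at least
\[
w_d\,(n-\log n-2\ell-2-b_d)-Cn^2 .
\]
For $d\ge1$ we have $|J(Z)|\le m/L_{d-1}$ and $b_d\le L_{d-1}$, so
$w_db_d\le n^2$. Also $b_0=0$ and $\sum_dw_d\le n^2$. Together, the
stages thus produce a number of sign vectors whose logarithm is at least
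\begin{equation}\label{eq:total}
(n-\log n)\sum_{d=0}^{\ell}w_d-O(\ell n^2).
\end{equation}
Each ordered pair of distinct elements of~$V$ is counted in exactly one
stage $d\ge1$. Hence $\sum_dw_d=m(m-1)+m|F|$.

\medskip\noindent\emph{The address rows.}
The rows indexed by~$F$ are still unchanged. For each $f\in F$, add
$\eps X^f$ to $W_{f,V}$ and $\eps\theta^f$ to~$h_f$, where $X^f$ is a
positive row vector. For $T\subseteq V$, the edge $(\{g_0\}\cup T,f)$
gets the value $\eps(X^fz_V+\theta^f)$. Here $z_V$ depends only on~$T$,
and it is close to $-n$ on~$T$ and zero elsewhere. Apply
Lemma~\ref{lem:arr} with $Z=\{f\}$, $J=V$ and $E=\emptyset$, and take
$\eps>0$ small enough to preserve all earlier signs and to stay
in~$\mathcal U$. Since $m=n-O(\log n)$, this adds
$m|F|(n-\log n)-O(n\log^2n)$ to~\eqref{eq:total}. Finally,
\[
m(m-1)+2m|F|=(n-2\ell-2)^2-|F|^2-m=n^2-O(\ell n).
\]
So we obtain at least $2^{n^3-n^2\log n-O(\ell n^2)}$ zero-free sign
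vectors on a fixed set of edges, all from K-matrices $I-W$.
\end{proof}

\begin{remark}
We have not determined the term of order $n^2\log n$: Theorems
\ref{thm:upper} and~\ref{thm:K} leave its coefficient between $-1$
and~$0$. This gap is the contribution of the degree to Warren's bound.
If the $n2^{n-1}$ edge polynomials were linear, they would have at most
$2^{n^3-n^2\log n+O(n^2)}$ zero-free sign vectors, which
Theorem~\ref{thm:K} matches up to the factor $\log^*n$ in the error
term. Does their higher degree yield $2^{\Omega(n^2\log n)}$ times as
many P-USOs?
\end{remark}

\subsection{A lower bound for PD-USOs}

Symmetric K-matrices are positive definite, so the USOs in the next
theorem are both K-USOs and PD-USOs.

\begin{theorem}\label{thm:PD}
Symmetric K-matrices induce at least
$2^{(n^3-n^2\log n)/2-O(n^2\log^*n)}$ USOs of the $n$-cube.
\end{theorem}

\begin{proof}
Let $D$ be a diagonal matrix with positive diagonal entries~$D_j$.
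Passing from $(M,q)$ to $(DM,Dq)$ multiplies $y(B,i)$ by~$D_i$ and
preserves the class of K-matrices. It is therefore enough to construct
instances in which $DW$ is symmetric for some such~$D$.

We follow the proof of Theorem~\ref{thm:K}, but omit the last step on
the address rows and modify each stage $d\ge1$. The blocks $Z\in\Pi_d$
are now treated in the order of their numbers. The set
$J'=\{j\in\hat Z:\nu_d(j)<\nu_d(Z)\}$ is moved from $J(Z)$ to $E(Z)$,
and the corresponding entries of $\Delta$ are dictated by the earlier
blocks:
\begin{equation}\label{eq:sym}
\Delta_{ij}=\beta_j\Delta_{ji}/\beta_i>0\qquad(i\in Z,\ j\in J').
\end{equation}
Property~($*$) and the size condition remain valid. The only change
in~\eqref{eq:value} is that the constant term becomes
\[
\tau(i,S,T,R)=\lambda(i,S)^\top\Delta_{Z,J'}z_{J'}
+\lambda_{g_d}\sum_{j\in V\cup F}\beta_jz_j .
\]

We must make sure that this is still injective in~$R$. Let $\mathbb K$
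be the field generated by the entries of~$W$ at the beginning of the
stage. Each pair $(X^Z,\theta^Z)$ may be chosen anywhere in an open set,
so we can keep the entries of all the matrices $X^Z$ of this stage
algebraically independent over~$\mathbb K$. For $R\ne R'$, the
difference $\tau(i,S,T,R)-\tau(i,S,T,R')$ is a polynomial
over~$\mathbb K$ in the entries chosen for earlier blocks. Its constant
term is the difference that was shown to be nonzero in the previous
proof. Hence it does not vanish, and Lemma~\ref{lem:arr} applies.

We obtain~\eqref{eq:total} again, this time with
\[
\sum_dw_d=\binom m2+m|F|=\frac{n^2}2-O(\ell n).
\]

To symmetrize, put $D_j=\beta_j$ for $j\in V$ and $D_{g_d}=1/\eps_d$.
By \eqref{eq:Delta} and~\eqref{eq:sym}, the identity
$D_iW_{ij}=D_jW_{ji}$ holds for all $i,j$ in
$G=V\cup\{g_0,\dots,g_\ell\}$. Every other nonzero entry $W_{ij}$ has
either $i\in G$ and $j\in F$, or $i\in V\cup F$ and
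$j\in\{a_0,\dots,a_\ell\}$. In both cases $W_{ji}=0$. Put $D_f=\Lambda$
for $f\in F$ and $D_{a_d}=\Lambda^2$, and replace each of these zero
entries $W_{ji}$ by $D_iW_{ij}/D_j$. Now $DW$ is symmetric. The new
entries are positive and tend to zero as $\Lambda\to\infty$. For
large~$\Lambda$, the matrix $W$ thus stays in~$\mathcal U$, and all test
edges keep their signs.
\end{proof}

\subsection{The number of USOs from a single matrix}

For an $n\times n$ P-matrix $M$, write $u(M)$ for the number of USOs
induced by $\LCP(M,q)$ as $q$ varies, and write $u(n)$ for the largest
value of $u(M)$. The estimate $u(n)=2^{\Theta(n^2)}$ is proved
in~\cite[Section~3.4]{FGKS}. It can be replaced by an asymptotic
formula.

\begin{theorem}\label{thm:fixed}
As $n\to\infty$,
\[
u(n)\sim2\binom{n2^{n-1}}{n-1}\sim\sqrt{\frac2{\pi n}}\;e^n\,2^{(n-1)^2}.
\]
The same formula holds for $u(M)$ whenever the entries of the P-matrix
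$M$ are algebraically independent over~$\mathbb Q$. In particular, it is
attained by K-matrices.
\end{theorem}

For an edge $\gamma=(B,i)$, let $v_\gamma^\top$ be the $i$th row
of~$A_B^{-1}$. It has $i$th entry~$1$, and it spans the space of vectors
$v$ that are supported in $B\cup\{i\}$ and satisfy $(v^\top M)_B=0$.
This description is valid for any matrix $M$ with $M_{BB}$ invertible.
The next lemma is a form of the criterion for zero patterns of generic
matrices from coding theory~\cite{DSY}, \cite[Proposition~2.1]{BGM}. We
include a proof.

\begin{lemma}\label{lem:hall}
Let the entries of $M$ be algebraically independent over~$\mathbb Q$.
Let $\gamma_1,\dots,\gamma_n$ be distinct edges such that, for
every~$d$, each $d$-dimensional subcube contains at most $d$ of them.
Then $v_{\gamma_1},\dots,v_{\gamma_n}$ are linearly independent.
\end{lemma}

\begin{proof}
The determinant of these vectors is a rational function of~$M$
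over~$\mathbb Q$. It suffices to find one matrix $M'$ with nonzero
principal minors at which it does not vanish.

Write $\gamma_t=(B_t,i_t)$. Let $U$ and $U'$ be $n\times n$ matrices
with distinct indeterminates as the entries $U_{tj}$ for
$j\in B_t\cup\{i_t\}$ and $U'_{tj}$ for $j\notin B_t$, and with zeros
elsewhere. For $B\subseteq[n]$, let $U^B$ take the columns indexed
by~$B$ from~$U'$ and the others from~$U$. Its entry $(t,j)$ is zero
exactly when both ends of $\gamma_t$ agree with~$B$ in coordinate~$j$.
If some rows of $U^B$ have all their nonzero entries in $d$ columns, the
corresponding edges thus lie in a $d$-dimensional subcube, and there are
at most $d$ of them. By Hall's theorem, $\det U^B$ is a nonzero
polynomial.

Substitute real numbers that make all the $U^B$ invertible, including
$U^\emptyset=U$, and put $M'=U^{-1}U'$. Then
$\det M'_{BB}=\det(U^{-1}U^B)\ne0$ for all~$B$. Since $UM'=U'$, the
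$t$th row of~$U$ is a multiple of the vector $v_{\gamma_t}^\top$
belonging to~$M'$. These rows are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $N=n2^{n-1}$. The USOs induced with $M$ correspond bijectively to
the cells of the arrangement of the $N$ hyperplanes
$H_\gamma=\{q:v_\gamma^\top q=0\}$. Schl\"afli's classical bound for
hyperplanes through the origin of $\R^n$ gives
\[
u(M)\le2\sum_{j=0}^{n-1}\binom{N-1}{j}=(2+o(1))\binom N{n-1}.
\]

Now let the entries of $M$ be algebraically independent. Call a set of
$n-1$ edges \emph{sparse} if, for $2\le d\le n-1$, no $d$-dimensional
subcube contains $d$ of them. A sparse set together with any further
edge satisfies the hypothesis of Lemma~\ref{lem:hall}. Its hyperplanes
therefore intersect in a line that lies in no other~$H_\gamma$, and
different sparse sets give different lines.

There are $\binom nd2^{n-d}$ subcubes of dimension~$d$, and each
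contains at most a fraction $2^{d-n}$ of all edges. So a uniformly
random set of $n-1$ edges fails to be sparse with probability at most
\[
\sum_{d=2}^{n-1}\binom nd^{2}2^{-(n-d)(d-1)}
\le2\sum_{t\ge1}n^{2t+2}\,2^{-t(n-1)/2}=o(1),
\]
where we have put $t=\min\{d-1,n-d\}$.

Fix an edge $\gamma_0$. There are $(1-o(1))\binom N{n-1}$ sparse sets
that avoid it, and their lines meet both open half-spaces bounded
by~$H_{\gamma_0}$. Applying Lemma~\ref{lem:flats} to each half-space
gives $u(M)\ge(2-o(1))\binom N{n-1}$. The explicit form follows from
$\binom N{n-1}\sim2^{(n-1)^2}n^n/n!$ and Stirling's formula. Finally,
the set of K-matrices has nonempty interior, so it contains matrices
with algebraically independent entries.
\end{proof}

\end{document}
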